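\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Functional limit theorems for multidimensional random walks\\ with jumps of two types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an open subset of $\R^d$. We study Markov chains which move as one random walk on $G$ and as another one off $G$, the two walks being attracted to L\'evy processes. We impose an angle condition on the two characteristic exponents, which holds, for instance, for any two symmetric processes. We then find a necessary and sufficient condition for a functional limit theorem to hold regardless of the microscopic details. It asks that test functions on $G$ be dense in a Sobolev-type space whose weight is given by the ratio of the exponents, and it is met by every open set with a continuous boundary. For Lipschitz $G$ and walks attracted to strictly stable laws of arbitrary indices, one of them symmetric, we obtain convergence from every starting point. The limits include a multidimensional counterpart of Brownian motion with jump-type exit from $0$. In the isotropic case we compute the Green operator of the limit in a bounded domain.
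\end{abstract}

\section{Introduction and main results}

Imagine a storage which holds $d$ kinds of goods. While the vector of stock levels stays in an admissible region, it is changed by ordinary supply and demand. Once it has left the region, another mechanism, such as large emergency orders, operates until the region is entered again. To model this, take an open set $G\subset\R^d$ and two independent sequences $\xi,\xi_1,\xi_2,\ldots$ and $\eta,\eta_1,\eta_2,\ldots$ of i.i.d.\ random vectors in $\R^d$. For $v>0$ and $Z_v(0)$ independent of these, put
\begin{equation}\label{eq:chain}
Z_v(k+1)=\begin{cases} Z_v(k)+\xi_{k+1}, & Z_v(k)\in vG,\\ Z_v(k)+\eta_{k+1}, & Z_v(k)\notin vG.\end{cases}
\end{equation}
If $G$ is a cone, the transition rule does not depend on $v$. We ask when such a chain has a scaling limit, and when this limit is determined by $G$ and the scaling limits of the two underlying random walks alone.

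For $d=1$ and $G=(0,\infty)$, the chain is the oscillating random walk of Kemperman \cite{Kem}. Limit theorems under finite variances can be found in \cite{Hel,PV}. Iksanov, Pilipenko and Povar \cite{IPP}, extending \cite{PP}, treated a centred $\xi$ of finite variance and a positive $\eta$ attracted to a stable law of index less than $1$. Their limit is a Brownian motion which leaves $0$ by jumps. Perturbations on a finite subset of the line lead to skew Brownian motion \cite{HS} and to skew stable processes \cite{IP,DIP1}. The monograph \cite{IMPS} and the recent survey \cite{Pil} describe this theory. The multidimensional results for perturbed walks known to us concern finite sets \cite{DIP2} and flat membranes \cite{BPP}. The usual tools are ladder variables, Skorokhod's reflection map and excursions from a point, and they do not apply to a curved interface which is crossed by jumps. We shall answer the above question in every dimension and for every open set, subject to one condition on the two limit processes.

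We write $D$ for the space of c\`adl\`ag functions $[0,\infty)\to\R^d$ with the $J_1$-topology and $\Rightarrow$ for weak convergence. Further, $S_\xi(k)$ is a sum of $k$ independent copies of $\xi$, $B(x,r)$ is an open ball, $f^\leftarrow(t):=\inf\{s\ge0: f(s)>t\}$ and $\hat\mu(\theta):=\int e^{\ii\theta\cdot y}\mu(\dd y)$.

Let $X_1$ and $X_2$ be L\'evy processes in $\R^d$ with generators $L_j$ and $\E e^{\ii\theta\cdot X_j(t)}=e^{-t\psi_j(\theta)}$. Consider Markov chains $Z^{(n)}$ whose jumps are distributed as $\xi^{(n)}$ from the points of a Borel set $G^{(n)}$ and as $\eta^{(n)}$ from all other points. Together with positive numbers $h_1^{(n)},h_2^{(n)}\to0$, these form a \emph{scheme with initial law $\rho$} if
\begin{itemize}
\item[(a)] $S_{\xi^{(n)}}(\lfloor 1/h_1^{(n)}\rfloor)\Rightarrow X_1(1)$ and $S_{\eta^{(n)}}(\lfloor 1/h_2^{(n)}\rfloor)\Rightarrow X_2(1)$;
\item[(b)] the laws of $Z^{(n)}(0)$ converge weakly to $\rho$;
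\item[(c)] each compact subset of $G$ is contained in $G^{(n)}$, and each compact subset of $\R^d\setminus\overline G$ is disjoint from $G^{(n)}$, for all large $n$.
\end{itemize}
The two walks may have very different speeds, so we first measure time in a way which keeps both visible. Let $Y^{(n)}$ be the c\`adl\`ag process which follows $Z^{(n)}$ and waits for time $h_1^{(n)}$ before a step from $G^{(n)}$ and for time $h_2^{(n)}$ before any other step. Put
\[
T_1^{(n)}(t):=\int_0^t\1_{G^{(n)}}(Y^{(n)}(s))\dd s,\qquad T_2^{(n)}(t):=t-T_1^{(n)}(t).
\]
The original time scale will be restored in Theorem \ref{thm:time}.

Let $\Omega$ be the space of pairs $(Y,T_1)$ such that $Y\in D$, $T_1(0)=0$, and both $T_1$ and $T_2(t):=t-T_1(t)$ are nondecreasing. The second coordinate ranges over a compact set for the locally uniform topology. Put $F_1:=\overline G$ and $F_2:=\R^d\setminus G$. We call a finite measure on $\Omega$ a \emph{solution} if, under this measure,
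\begin{equation}\label{eq:mart}
e^{\ii\theta\cdot Y(t)}+\sum_{j=1}^2\psi_j(\theta)\int_0^te^{\ii\theta\cdot Y(s)}\dd T_j(s),\quad t\geq0,
\end{equation}
is a martingale for each $\theta\in\R^d$, and
\begin{equation}\label{eq:supp}
\int_0^\infty\1_{\{Y(s)\notin F_j\}}\dd T_j(s)=0\quad\text{a.s.},\qquad j=1,2.
\end{equation}
Thus $Y$ moves as $X_1$ in $G$ and as $X_2$ outside $\overline G$. On $\partial G$ it may use any mixture of the two motions, and no boundary condition is prescribed.

Our standing assumption is that $1+\psi_1$ and $1+\psi_2$ form a uniformly acute angle: for some $c>0$,
\begin{equation}\label{eq:angle}
\re\big((1+\psi_1)\overline{(1+\psi_2)}\big)\geq c\,|1+\psi_1|\,|1+\psi_2|\quad\text{on }\R^d.
\end{equation}
This holds whenever one of the processes is symmetric and the exponent of the other satisfies $|\im\psi|\le C(1+\re\psi)$. Define the \emph{energy} of a finite measure $\rho$ and a weight $w$ by
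\[
\cE(\rho):=\int\frac{|\hat\rho|^2\,\dd\theta}{|1+\psi_1|\,|1+\psi_2|},\qquad w:=\frac{|1+\psi_1|}{|1+\psi_2|}.
\]
Every law with a square integrable density has finite energy. Let $H_1$ and $H_2$ be the Hilbert spaces of tempered distributions $u$ with $\hat u\in L^2(w\,\dd\theta)$ and $\hat u\in L^2(w^{-1}\dd\theta)$, respectively. Let $V_j:=\{u\in H_j:\supp u\subset F_j\}$, a closed subspace of $H_j$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:angle}. For an open set $G\subset\R^d$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $C_c^\infty(G)$ is dense in $V_1$.
\item[\rm(ii)] For every law $\rho$ of finite energy there is exactly one solution with initial law $\rho$.
\item[\rm(iii)] For every scheme whose initial law has finite energy, $(Y^{(n)},T_1^{(n)})$ converges weakly in $\Omega$.
\end{itemize}
In this case the limit in {\rm(iii)} is the solution from {\rm(ii)}. Condition {\rm(i)} holds if, near each boundary point and in suitable coordinates, $G$ is the strict epigraph of a continuous function.
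\end{theorem}

No moment, lattice or density assumptions are made on the steps, and $X_1$, $X_2$ may be degenerate. Theorem \ref{thm:main} also decides whether a perturbation on an arbitrary thin set can affect the scaling limit, see Section \ref{sec:prop}.

Now let $X_j$ be strictly $\alpha_j$-stable, $\alpha_j\in(0,2]$, and nondegenerate, meaning that $\re\psi_j(\theta)>0$ for $\theta\neq0$. Then $H_1$ is the Sobolev space $H^{(\alpha_1-\alpha_2)/2}$. Let $\Gamma_j:=\R^d$ if $\alpha_j\geq1$. If $\alpha_j<1$, let $\Gamma_j$ be the closed convex cone generated by the support of the L\'evy measure of $X_j$. Denote by $\Gamma$ the interior of $\Gamma_1\cap\Gamma_2$. We call $G$ Lipschitz if the functions at the end of Theorem \ref{thm:main} can be chosen Lipschitz.

\begin{theorem}\label{thm:stable}
Let $X_1$ and $X_2$ be nondegenerate and strictly stable, and let $G$ be Lipschitz. Assume that \eqref{eq:angle} holds and $\Gamma\neq\emptyset$; both are automatic if $X_1$ or $X_2$ is symmetric. Then, for every initial law, there is exactly one solution, and every scheme converges to it. Under the solutions $\Pb_x$ with $Y(0)=x$, $x\in\R^d$, the process $Y$ is Feller.
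\end{theorem}

We return to the chain \eqref{eq:chain}. Suppose that, for some positive functions $b_1,b_2$ and some $x\in\R^d$,
\begin{equation}\label{eq:doa}
\frac{S_\xi(\lfloor b_1(v)\rfloor)}{v}\Rightarrow X_1(1),\quad \frac{S_\eta(\lfloor b_2(v)\rfloor)}{v}\Rightarrow X_2(1),\quad \frac{Z_v(0)}{v}\Rightarrow x,\qquad v\to\infty.
\end{equation}
Along any sequence $v\to\infty$, the chains $Z_v/v$ form a scheme with time steps $1/b_1(v)$ and $1/b_2(v)$. Let $Z_v^G(0),Z_v^G(1),\ldots$ be the positions of $Z_v$ at its successive visits to $vG$; if a visit does not occur, the value is $0$.

\begin{theorem}\label{thm:time}
In the setting of Theorem \ref{thm:stable}, assume \eqref{eq:doa} and $b_2(v)/b_1(v)\to\kappa\in[0,\infty)$. Under $\Pb_x$, put $A:=T_1+\kappa T_2$, $\zeta:=A(\infty)$ and $R(t):=Y(A^\leftarrow(t))$ for $t<\zeta$.
\begin{itemize}
\item[\rm(a)] If $\kappa>0$, then $(Z_v(\lfloor b_1(v)t\rfloor)/v)_{t\geq0}\Rightarrow R$ in $D$.
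\item[\rm(b)] If $\kappa=0$, then along any sequence $v\to\infty$ there is a coupling under which, almost surely, $Z_v(\lfloor b_1(v)t\rfloor)/v\to R(t)$ for all but countably many $t<\zeta$. Moreover, $\zeta=\infty$ a.s.\ if $G$ contains a translate of an open cone which meets $\Gamma$.
\item[\rm(c)] Let $\kappa=0$ and $\zeta=\infty$ a.s. If, for each $y\in\partial G$, the process $y+X_2$ a.s.\ enters $G$ immediately, then $(Z_v^G(\lfloor b_1(v)t\rfloor)/v)_{t\geq0}\Rightarrow R$ in $D$.
\end{itemize}
\end{theorem}

The last assumption of part (c) holds for symmetric $X_2$, by the interior cone property of $G$ and Blumenthal's zero-one law. We delete the exterior steps in (c) because, for $\kappa=0$, excursions outside $vG$ take negligible time but may have macroscopic size. The theorem covers a centred $\xi$ with a finite nonsingular covariance matrix and any $\eta$ attracted to a nondegenerate strictly stable law. For $d=1$, $G=(0,\infty)$, ${\rm Var}\,\xi=1$ and $\eta$ as in \cite{IPP}, the process $R$ is therefore the limit found there. Jumps $\eta$ of both signs, which were left aside in that paper, are now allowed.

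We do not treat pairs which violate \eqref{eq:angle}, such as two strongly and oppositely skewed stable processes. Section \ref{sec:prop} shows that Theorem \ref{thm:main} becomes false if \eqref{eq:angle} is weakened to positivity of the left-hand side.

The proof rests on the following observation. The resolvent measure of a solution splits into two parts, one for each type of motion, and these satisfy a single linear equation in Fourier space. Both parts are nonnegative, so their scalar product is nonnegative, and this already forces them into $H_1$ and $H_2$. For the difference of two solutions, the scalar product vanishes by (i), whereas \eqref{eq:angle} makes its real part negative unless the difference is $0$. Pairing two operators in this way is an old device for second order elliptic equations; see in particular Brezis and Evans \cite{BE}. The energy $\cE$ is of the kind used for additive L\'evy processes \cite{KXZ}. The passage from resolvents to laws follows Stroock and Varadhan \cite{SV}, and our treatment of boundary starting points is modelled on the oscillation arguments of \cite{Kry,BL}. Related martingale problems were studied in \cite{BP} for diffusions with piecewise constant coefficients, in \cite{Bass} for a Dini continuous order, and in \cite{IW} for two L\'evy processes glued at a point, where only existence is proved.

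Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorems \ref{thm:stable} and \ref{thm:time} in Section \ref{sec:stable}. Section \ref{sec:prop} contains properties of the limit and examples. Two facts about the spaces $H_j$ are proved in the Appendix.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminary discussion}

Stopping times refer to the usual augmentation $(\mathcal F_t)$ of the canonical filtration. The shift $\Theta_t$ maps $(Y,T_1)$ to $(Y(t+\cdot),T_1(t+\cdot)-T_1(t))$. We write $\E$ for the integral with respect to a solution $\Pb$ even if its mass is not $1$. Three elementary properties will be used.

\smallskip
(P1) Mixtures of solutions are solutions. If $\sigma$ is a bounded stopping time and $W\ge0$ is bounded and $\mathcal F_\sigma$-measurable, then $E\mapsto\E[W\1_E\circ\Theta_\sigma]$ is a solution, by optional stopping.

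\smallskip
(P2) Integrating \eqref{eq:mart} in $\theta$ shows that $g(Y(t))-\sum_j\int_0^tL_jg(Y(s))\dd T_j(s)$ is a martingale for $g\in C_c^\infty(\R^d)$. The same holds with $Y-Y(0)$ in place of $Y$. Taking a bump function for $g$, we obtain, for every solution of mass $1$,
\begin{equation}\label{eq:small}
\Pb\Big\{\sup_{s\le t}|Y(s)-Y(0)|>a\Big\}\le C_at,
\end{equation}
where $C_a$ does not depend on the solution and $C_a\to0$ as $a\to\infty$.

\smallskip
(P3) Let $\tau$ be a stopping time such that $T_j(t)=t$ for $t\le\tau$. On an extension of the probability space, $Y(t)=Y(0)+X(t)$ for $t\le\tau$, where $X$ is a copy of $X_j$ independent of $Y(0)$. Indeed, $\exp(\ii\theta\cdot Y(t\wedge\tau)+(t\wedge\tau)\psi_j(\theta))$ is a martingale, and it suffices to continue $Y$ after $\tau$ by an independent copy of $X_j$.

\smallskip
The spaces $H_1$ and $H_2$ are dual under $\langle u_1,u_2\rangle:=\int\hat u_1\overline{\hat u_2}\,\dd\theta$. By Parseval's identity, the annihilator of $C_c^\infty(G)$ in $H_2$ is $V_2$. Hence (i) is equivalent to
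\begin{equation}\label{eq:orth}
\langle u_1,u_2\rangle=0\quad\text{for all }u_1\in V_1,\ u_2\in V_2.
\end{equation}
The last assertion of Theorem \ref{thm:main} is Proposition \ref{prop:app}(b).

\subsection{Limit points of a scheme}

\begin{lemma}\label{lem:tight}
For every scheme, the sequence $(Y^{(n)},T_1^{(n)})$ is tight, and each of its limit points is a solution with initial law $\rho$. In particular, a solution exists for every $\rho$.
\end{lemma}

\begin{proof}
We omit the index $n$ from $Z$, $h_j$, $\xi$ and $\eta$. Let $(\mathcal G_k)$ be the filtration of $Z$, and let $N(t)$ be the number of steps completed by time $t$. The duration of the $(k+1)$-th step is $\mathcal G_k$-measurable. Thus $N(t)$ is a bounded $(\mathcal G_k)$-stopping time, and the path of $(Y^{(n)},T_1^{(n)})$ on $[0,t]$ is $\mathcal G_{N(t)}$-measurable.

Given $\mathcal G_{N(t)}$, the subsequent steps of the two types may be read successively from two fresh i.i.d.\ sequences. At most $\delta/h_j+1$ steps of type $j$ are completed in $(t,t+\delta]$. So $\sup_{s\le\delta}|Y^{(n)}(t+s)-Y^{(n)}(t)|$ is conditionally stochastically dominated by
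\[
\max_{k\le\delta/h_1+1}|S_\xi(k)|+\max_{k\le\delta/h_2+1}|S_\eta(k)|.
\]
Condition (a) implies convergence of the two random walks in $D$ \cite[Theorem 16.14]{Kal}. The last expression is therefore tight for each $\delta$, and it tends to $0$ in probability as $n\to\infty$ and then $\delta\to0$. Tightness of $Y^{(n)}$ follows from \cite[Chapter 3, Theorem 8.6 and Remark 8.7]{EK}. The second coordinate lies in a compact set.

Put $\psi_1^{(n)}:=(1-\E e^{\ii\theta\cdot\xi})/h_1$ and $\psi_2^{(n)}:=(1-\E e^{\ii\theta\cdot\eta})/h_2$. By (a), $\psi_j^{(n)}\to\psi_j(\theta)$. The process
\[
e^{\ii\theta\cdot Y^{(n)}(t)}+\sum_j\psi_j^{(n)}\int_0^te^{\ii\theta\cdot Y^{(n)}(s)}\dd T_j^{(n)}(s),
\]
sampled at the times of the steps, is a $(\mathcal G_k)$-martingale. Hence it differs by $O(h_1+h_2)$ from a $(\mathcal G_{N(t)})$-martingale.

For bounded continuous $g$, the functional $\int_0^tg(s,Y(s))\dd T_j(s)$ is continuous on $\Omega$. Indeed, convergence in $\Omega$ entails a.e.\ convergence of $Y$ and weak$^*$ convergence of the densities of $T_j$, which are bounded by $1$. Thus the martingale property of \eqref{eq:mart} passes to a limit point, first at times which are not fixed discontinuities and then at all times by right-continuity. If $g$ is continuous with compact support disjoint from $F_j$, then $\int g(Y^{(n)})\dd T_j^{(n)}=0$ for large $n$ by (c). This gives \eqref{eq:supp}.

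For existence, use the scheme
\begin{equation}\label{eq:euler}
\xi^{(n)}=X_1(1/n),\quad\eta^{(n)}=X_2(1/n),\quad h_1^{(n)}=h_2^{(n)}=1/n,\quad G^{(n)}=G,
\end{equation}
with $Z^{(n)}(0)$ distributed according to $\rho$.
\end{proof}

Lemma \ref{lem:tight} shows that (ii) implies (iii) and identifies the limit.

\subsection{An estimate for all solutions}

For $\lambda>0$, put $\phi_j:=\lambda+\psi_j$ and $k:=1/(\phi_1\overline{\phi_2})$. Since $\re\psi_j\geq0$, the functions $|\phi_j|$ and $|1+\psi_j|$ are comparable, and $\re(\phi_1\overline{\phi_2})$ increases with $\lambda$. So, for each $\lambda\geq1$, \eqref{eq:angle} gives $c_\lambda>0$ such that
\begin{equation}\label{eq:k}
\re k\geq c_\lambda|k|,\qquad\re(\phi_1/\phi_2)\geq c_\lambda|\phi_1/\phi_2|.
\end{equation}
For a solution $\Pb$ with initial measure $\rho$, define finite measures
\[
\mu_j=\mu_j^\lambda(\Pb):=\E\int_0^\infty e^{-\lambda t}\1_{\{Y(t)\in\,\cdot\,\}}\dd T_j(t),\qquad j=1,2.
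\]
Take expectations in \eqref{eq:mart} and integrate against $\lambda e^{-\lambda t}\dd t$. As $T_1(t)+T_2(t)=t$, we get
\begin{equation}\label{eq:res}
\phi_1\hat\mu_1+\phi_2\hat\mu_2=\hat\rho.
\end{equation}

\begin{lemma}\label{lem:key}
Let $\lambda$ satisfy \eqref{eq:k}, and let $\cE(\rho)<\infty$. Then $\mu_j\in V_j$ and
\[
\cE(\mu_j)\le\|\mu_j\|_{H_j}^2\le C\,\cE(\rho),\qquad j=1,2,
\]
where $C$ depends on neither $G$ nor the solution.
\end{lemma}

\begin{proof}
Put $p_j:=\phi_j\hat\mu_j$ and $m_\ve(\dd\theta):=e^{-\ve|\theta|^2}\dd\theta$. All functions below grow at most polynomially, so the integrals converge. Since the $\mu_j$ are nonnegative measures,
\[
\int p_1\overline{p_2}\,k\,\dd m_\ve=\int\hat\mu_1\overline{\hat\mu_2}\,\dd m_\ve=\Big(\frac\pi\ve\Big)^{d/2}\iint e^{-|x-y|^2/(4\ve)}\mu_1(\dd x)\mu_2(\dd y)\geq0.
\]
By \eqref{eq:res}, $p_1\overline{p_2}=p_1\overline{\hat\rho}-|p_1|^2=\hat\rho\,\overline{p_2}-|p_2|^2$. Taking real parts and using \eqref{eq:k}, we obtain
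\[
c_\lambda\int|p_j|^2|k|\,\dd m_\ve\le\int|p_j|\,|\hat\rho|\,|k|\,\dd m_\ve,\qquad j=1,2.
\]
The Cauchy--Schwarz inequality and monotone convergence give
\[
\int|p_j|^2|k|\,\dd\theta\le c_\lambda^{-2}\int|\hat\rho|^2|k|\,\dd\theta.
\]
The left-hand side is comparable to $\|\mu_j\|^2_{H_j}$, and the right-hand side to $\cE(\rho)$. The bound $\cE(\mu_j)\le\|\mu_j\|_{H_j}^2$ follows from $|1+\psi_j|\geq1$. Finally, $\supp\mu_j\subset F_j$ by \eqref{eq:supp}.
\end{proof}

\subsection{Proof that (i) implies (ii)}

Let $\Pb$ and $\Pb'$ be solutions with the same initial measure of finite energy, and let $\lambda\geq1$. By Lemma \ref{lem:key}, $u_j:=\mu_j^\lambda(\Pb)-\mu_j^\lambda(\Pb')\in V_j$. By \eqref{eq:res}, $p:=\phi_1\hat u_1=-\phi_2\hat u_2$. Now \eqref{eq:orth} and \eqref{eq:k} yield
\[
0=\re\langle u_1,u_2\rangle=-\int|p|^2\re k\,\dd\theta\le-c_\lambda\int|p|^2|k|\,\dd\theta.
\]
Thus $u_1=u_2=0$, that is, the measures $\mu_j^\lambda$ are determined by the initial measure. The next lemma turns this into uniqueness in law.

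\begin{lemma}\label{lem:law}
Let $\mathcal C$ be a class of finite measures on $\R^d$ such that $0\le\rho'\le\rho\in\mathcal C$ implies $\rho'\in\mathcal C$. Suppose that, for each solution with initial measure $\rho\in\mathcal C$ and each $\lambda\geq1$, the measures $\mu_1^\lambda,\mu_2^\lambda$ belong to $\mathcal C$ and depend only on $\rho$. Then a solution with initial measure in $\mathcal C$ is unique.
\end{lemma}

\begin{proof}
For $\lambda_m\geq1$, $j_m\in\{1,2\}$ and continuous $f_m:\R^d\to[0,1]$, put
\[
I_l(\Pb):=\E\int_{0=t_0<t_1<\ldots<t_l}\ \prod_{m=1}^le^{-\lambda_m(t_m-t_{m-1})}f_m(Y(t_m))\,\dd T_{j_m}(t_m).
\]
We claim that $I_l(\Pb)$ depends only on $\rho$. For $l=1$ this is assumed. The function $T_j$ has a bounded progressively measurable density, so by (P1)
\[
\tilde\Pb(E):=\E\int_0^\infty e^{-\lambda_1t}f_1(Y(t))\,\1_E\circ\Theta_t\,\dd T_{j_1}(t)
\]
is a solution. Its initial measure $f_1\mu_{j_1}^{\lambda_1}$ lies in $\mathcal C$ and depends only on $\rho$. Since $I_l(\Pb)=I_{l-1}(\tilde\Pb)$, with the remaining parameters, the claim follows by induction.

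Consider the bounded random variables $\int_0^\infty e^{-\lambda t}f(Y(t))\dd T_j(t)$, with $\lambda$ a positive integer. Their mixed moments are finite sums of quantities $I_l(\Pb)$, so their joint law is determined by $\rho$. Countably many of them separate the points of the Polish space $\Omega$, hence generate its Borel $\sigma$-algebra.
\end{proof}

We take for $\mathcal C$ the measures of finite energy. In view of Lemma \ref{lem:key}, only the first hypothesis remains to be checked. For $\lambda=1$, the function $k$ is the characteristic function of $X_1(e_1)-X_2(e_2)$, where $X_1,X_2$ and the standard exponential variables $e_1,e_2$ are independent. Consequently, $\int|\hat\rho|^2k\,\dd m_\ve$ is the integral of a nonnegative kernel with respect to $\rho\otimes\rho$, and it is monotone in $\rho$. Taking real parts and letting $\ve\to0$, we find that $\rho'\le\rho$ implies $\cE(\rho')\le c^{-1}\cE(\rho)$. This proves (ii).

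\subsection{Proof that (iii) implies (i)}

We may assume that $G$ is neither empty nor $\R^d$. Take $\lambda=1$ and a law $\rho$ of finite energy. Two schemes can be interlaced into one, so (iii) implies that all schemes with initial law $\rho$ have a common limit $\Pb$. Write $\mu_j:=\mu_j^1(\Pb)$. We first show that
\begin{equation}\label{eq:both}
\langle u_1,\mu_2\rangle=0\quad\text{for all }u_1\in V_1,\qquad\langle\mu_1,u_2\rangle=0\quad\text{for all }u_2\in V_2.
\end{equation}

Let $G_m:=\{y:\dist(y,G)<1/m\}$, and let $\Pb^m$ be a limit point of the scheme \eqref{eq:euler} for the set $G_m$. From that scheme choose a member, with $n\geq m$, whose law is within $1/m$ of $\Pb^m$ in the Prokhorov metric. The chosen chains form a scheme for $G$. Hence $\Pb^m\Rightarrow\Pb$, and the measures $\mu_2^1(\Pb^m)$ converge weakly to $\mu_2$. By Lemma \ref{lem:key} they are bounded in $H_2$, so they also converge weakly in $H_2$. Their supports are disjoint from $F_1$, so they annihilate $V_1$ by Proposition \ref{prop:app}(a). This gives the first half of \eqref{eq:both}. The second half follows in the same way from the sets $\{y:\dist(y,F_2)>1/m\}$.

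The form
\[
a(g,u):=\int\frac{\phi_1}{\phi_2}\,\hat g\,\overline{\hat u}\,\dd\theta
\]
is bounded on $V_1$, and it is coercive by \eqref{eq:k}. Dividing \eqref{eq:res} by $\phi_2$ and using the first half of \eqref{eq:both}, we get
\begin{equation}\label{eq:var}
a(\mu_1,u)=\int\frac{\hat\rho\,\overline{\hat u}}{\phi_2}\,\dd\theta,\qquad u\in V_1.
\end{equation}
Fix $u_2\in V_2$. By the Lax--Milgram theorem there is $u\in V_1$ such that $a(g,u)=\langle g,u_2\rangle$ for all $g\in V_1$. Taking $g=\mu_1$ and using the second half of \eqref{eq:both}, we see that the right-hand side of \eqref{eq:var} vanishes for this $u$ and every $\rho$. Let $\rho$ run through all translates of the standard normal law. Then the integrable function $e^{-|\theta|^2/2}\,\overline{\hat u}/\phi_2$ has zero Fourier transform, so $u=0$. Thus $u_2$ annihilates $V_1$, which is \eqref{eq:orth}. Theorem \ref{thm:main} is proved.

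\section{Proofs of Theorems \ref{thm:stable} and \ref{thm:time}}\label{sec:stable}

We use standard facts on stable laws from \cite{Sato}. A nondegenerate strictly stable exponent is homogeneous and has a positive real part on the unit sphere, so $|\im\psi_j|\le C\re\psi_j$. The variable $X_j(t)$, $t>0$, has a bounded density. Each $\Gamma_j$ has nonempty interior, and $\Gamma_j=\R^d$ for symmetric $X_j$. This justifies the remark on symmetric processes in Theorem \ref{thm:stable}. In this section, solutions have mass $1$ unless stated otherwise.

A point mass has finite energy only if $\alpha_1+\alpha_2>d$, so Theorem \ref{thm:main} does not suffice. We show that a solution started near any point reaches, with probability bounded below, a ball in which it moves as a L\'evy process and spreads out.

\subsection{Hitting a small ball}

\begin{lemma}\label{lem:hit}
Let $z\in\Gamma$, $|z|=1$ and $\delta\in(0,1)$. There are $\ve_0,c_0,C_0>0$ with the following property. For all $x\in\R^d$, $r>0$ and every solution with $Y(0)\in B(x,\ve_0r)$ a.s., there is a stopping time $\sigma\le C_0\max(r^{\alpha_1},r^{\alpha_2})$ such that
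\[
\Pb\{Y(\sigma)\in B(x+rz,\delta r)\}\geq c_0.
\]
\end{lemma}

\begin{proof}
Let $y^\perp$ be the component of $y$ orthogonal to $z$, and put
\[
q(y):=12\delta^{-2}|y^\perp|^2-z\cdot y,\qquad U:=\{y:q(y)<1,\ z\cdot y<1\}.
\]
The set $U$ is open, bounded and contains $0$. Choose $\chi\in C_c^\infty(\R^d)$ with values in $[0,1]$ which equals $1$ on the closed $\ve$-neighbourhood of $\overline U$, for some $\ve>0$, and vanishes where $z\cdot y\geq1+\delta/2$. For $p>0$, put $g:=\chi e^{-pq}-e^{-p}$. Then $g(0)>0$. If $g(y)>0$ and $y\notin U$, then $q(y)<1$ and $1\le z\cdot y<1+\delta/2$, whence $|y^\perp|<\delta/2$. Thus
\begin{equation}\label{eq:neg}
g\le0\quad\text{outside }U\cup B(z,\delta).
\end{equation}

We claim that $L_jg\geq e^{-p}$ on $\overline U$, $j=1,2$, if $p$ is large. Let $\Sigma_j$ and $\nu_j$ be the Gaussian covariance and the L\'evy measure of $X_j$. Let $L_j^\ve$ be the generator with the jumps larger than $\ve$ removed, and put $\Phi(a):=e^{-a}-1+a\geq0$. For $y\in\overline U$, we have
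\[
e^{pq(y)}L_jg(y)\geq-\nu_j\{|b|>\ve\}-pL_j^\ve q(y)+pQ_p(y),
\]
where
\[
Q_p(y):=\frac p2\nabla q(y)\cdot\Sigma_j\nabla q(y)+\int_{|b|\le\ve}\frac{\Phi\big(p(q(y+b)-q(y))\big)}{p}\,\nu_j(\dd b).
\]
Since $L_j^\ve q$ is bounded on $\overline U$ and $q\le1$ there, it suffices to show that $Q_p\to\infty$ uniformly on $\overline U$. As $p\uparrow\infty$, the ratio $\Phi(pa)/p$ increases to $a$ if $a\geq0$, and to $\infty$ if $a<0$. Also, $Q_p$ is lower semicontinuous. By Dini's argument it is enough to check that $Q_p(y)\to\infty$ for each $y$. Note that $z\cdot\nabla q(y)=-1$.

If $\alpha_j=2$, then $\Sigma_j$ is nonsingular, and the first term diverges. Otherwise $\nu_j$ is, in polar coordinates, the product of $s^{-1-\alpha_j}\dd s$ and a measure on the sphere which is not carried by a hyperplane. If $\alpha_j\in[1,2)$, this gives $\int_{|b|\le\ve}|q(y+b)-q(y)|\nu_j(\dd b)=\infty$. If $\alpha_j<1$, then $z\in\Gamma_j$ shows that the directions $e$ with $e\cdot\nabla q(y)<0$ have positive spherical measure, so $\nu_j\{|b|\le\ve:q(y+b)<q(y)\}>0$. In both cases the second term diverges by monotone convergence. The claim is proved.

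Fix such a $p$, and choose $\ve_0$ so that $B(0,\ve_0)\subset U$ and $g\geq g(0)/2$ on this ball. Put $\tilde Y:=(Y-x)/r$ and $\Lambda:=\min(r^{-\alpha_1},r^{-\alpha_2})$. Let $\tau$ be the exit time of $\tilde Y$ from $U$. By (P2) and strict stability,
\[
\E g(\tilde Y(\tau\wedge t))\geq g(0)/2+e^{-p}\Lambda\,\E(\tau\wedge t).
\]
Hence $\E\tau\le e^p\|g\|_\infty/\Lambda$ and, by \eqref{eq:neg}, $\Pb\{\tilde Y(\tau)\in B(z,\delta)\}\geq g(0)/(2\|g\|_\infty)=:2c_0$. By Markov's inequality, we may take $C_0:=e^p\|g\|_\infty/c_0$ and $\sigma:=\tau\wedge(C_0/\Lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

Fix $\lambda\geq1$, $j\in\{1,2\}$ and a Borel function $f:\R^d\to[0,1]$. Put $J(\Pb):=\int f\,\dd\mu_j^\lambda(\Pb)\in[0,1]$. For a stopping time $\sigma\le t$,
\begin{equation}\label{eq:shift}
|J(\Pb)-J(\Pb\circ\Theta_\sigma^{-1})|\le2\lambda t.
\end{equation}
For a ball $B$, let $M(B)$ and $m(B)$ be the supremum and the infimum of $J(\Pb)$ over the solutions with $Y(0)\in B$ a.s. We begin with balls away from the boundary.

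\begin{lemma}\label{lem:int}
For each $\ve>0$ there are $\delta\in(0,1/2)$ and $r_0>0$ such that
\[
M(B(y,\delta r))-m(B(y,\delta r))\le\ve
\]
whenever $r<r_0$ and $B(y,r)\cap\partial G=\emptyset$.
\end{lemma}

\begin{proof}
The ball $B(y,r)$ lies in $G$ or in $\R^d\setminus\overline G$; put $i=1$ or $i=2$ accordingly. Let $\tau$ be the exit time from this ball. For $s>0$, let $t:=sr^{\alpha_i}$, let $\pi_s$ be the density of $X_i(s)$, and put
\[
e_1:=\Pb\Big\{\sup_{u\le s}|X_i(u)|\geq1/2\Big\},\qquad e_2:=\sup_{|a|\le\delta}\|\pi_s(\cdot-a)-\pi_s\|_{L^1}.
\]
For a solution $\Pb$ started in $B(y,\delta r)$, put $\rho_{\Pb}:=\Pb\{Y(t)\in\cdot\,,\tau>t\}$. By (P3), this measure is dominated by the law of $Y(0)+X_i(t)$. So it has a bounded density, and hence finite energy. By scaling, its common part with the law of $y+X_i(t)$ has mass at least $1-e_1-e_2$.

For two such solutions, $\rho_*:=\rho_{\Pb}\wedge\rho_{\Pb'}$ therefore has mass at least $1-2e_1-2e_2$. Weight $\Pb$ by $\1_{\{\tau>t\}}(\dd\rho_*/\dd\rho_{\Pb})(Y(t))\le1$ and shift by $t$, and do the same with $\Pb'$. By (P1) we obtain two solutions with initial measure $\rho_*$, and by Theorem \ref{thm:main} they coincide. In view of \eqref{eq:shift},
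\[
|J(\Pb)-J(\Pb')|\le4\lambda t+2e_1+2e_2.
\]
It remains to choose first $s$, then $\delta$, and then $r_0$ small.
\end{proof}

\begin{lemma}\label{lem:osc}
For every $x\in\R^d$, $M(B(x,r))-m(B(x,r))\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
There are a unit vector $z\in\Gamma$, a number $\gamma\in(0,1)$ and $r_l\to0$ such that
\[
B(x+r_lz,\gamma r_l)\cap\partial G=\emptyset\quad\text{for all }l.
\]
For $x\notin\partial G$ this is clear. For $x\in\partial G$, the Arzel\`a--Ascoli theorem shows that the sets $(\partial G-x)/r$ converge locally, along a sequence $r\to0$, to a Lipschitz graph. The open cone $\Gamma$ contains a nonzero point off this graph. We normalize this point and rescale the sequence accordingly.

Let $M_0$ and $m_0$ be the monotone limits of $M(B(x,r))$ and $m(B(x,r))$ as $r\to0$. Fix $\ve>0$, take $\delta$ from Lemma \ref{lem:int}, and put $B_l:=B(x+r_lz,\delta\gamma r_l)$. Then $M(B_l)-m(B_l)\le\ve$ for large $l$. It suffices to prove that
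\begin{equation}\label{eq:Mm}
\liminf_{l\to\infty}M(B_l)\geq M_0,\qquad\limsup_{l\to\infty}m(B_l)\le m_0.
\end{equation}

Take $\ve_0,c_0,C_0$ from Lemma \ref{lem:hit}, applied with $z$ and $\delta\gamma$. Given $\ve'>0$, choose $a>0$ such that $M(B(x,2a))\le M_0+\ve'$. For each $l$, choose a solution $\Pb$ started in $B(x,\ve_0r_l)$ with $J(\Pb)\geq M_0-\ve'$. Lemma \ref{lem:hit} provides a stopping time $\sigma\le t_l:=C_0\max_jr_l^{\alpha_j}$ with $\pi:=\Pb\{Y(\sigma)\in B_l\}\geq c_0$. Split $\Pb\circ\Theta_\sigma^{-1}$ according to whether $Y(\sigma)$ lies in $B_l$, in $B(x,2a)\setminus B_l$, or elsewhere. By (P1), \eqref{eq:small} and \eqref{eq:shift}, for large $l$,
\[
M_0-\ve'\le J(\Pb)\le\pi M(B_l)+(1-\pi)(M_0+\ve')+(C_a+2\lambda)t_l.
\]
Since $t_l\to0$, this gives $\liminf M(B_l)\geq M_0-2\ve'/c_0$. The constant $c_0$ does not depend on $\ve'$, so the first relation in \eqref{eq:Mm} follows. The same argument applied to $1-J$ gives the second.
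\end{proof}

By Lemma \ref{lem:osc}, $J$ takes one value $u(x)$ on all solutions started at $x$, and $u$ is continuous. Partition $\R^d$ into countably many Borel sets, each contained in a ball $B$ with $M(B)-m(B)\le\ve$, and condition on the set which contains $Y(0)$. Letting $\ve\to0$, we get $J(\Pb)=\int u\,\dd\rho$ for every solution with initial measure $\rho$. Lemma \ref{lem:law}, with $\mathcal C$ the class of all finite measures, gives uniqueness. Lemma \ref{lem:tight} gives existence and convergence.

If $x_m\to x$, approximate $\Pb_{x_m}$ to within $1/m$ by a member of \eqref{eq:euler} with $n\geq m$. These chains form a scheme with initial law $\delta_x$, so $\Pb_{x_m}\Rightarrow\Pb_x$. Uniqueness and (P1) give the strong Markov property. By \eqref{eq:small}, there are no fixed discontinuities, and the semigroup preserves $C_0(\R^d)$ and is strongly continuous on it. Theorem \ref{thm:stable} is proved.

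\subsection{Proof of Theorem \ref{thm:time}}

Fix a sequence $v=v_n\to\infty$, and consider the scheme described after \eqref{eq:doa}. By Theorem \ref{thm:stable} and Skorokhod's representation, we may assume that $(Y^{(n)},T_1^{(n)})\to(Y,T_1)$ a.s., with a limit of law $\Pb_x$. The function $A_n:=T_1^{(n)}+(b_2(v)/b_1(v))T_2^{(n)}$ is a homeomorphism of $[0,\infty)$ which increases by $1/b_1(v)$ during each step. Hence
\[
Z_v(\lfloor b_1(v)t\rfloor)/v=Y^{(n)}(A_n^{-1}(t)),
\]
and $A_n\to A$ locally uniformly.

(a) If $\kappa>0$, then $A$ is a homeomorphism as well, and $A_n^{-1}\to A^{-1}$ locally uniformly. The claim follows from the definition of the $J_1$-topology.

(b) The function $A^\leftarrow$ is strictly increasing on $[0,\zeta)$. So, for all but countably many $t\in(0,\zeta)$, $A^\leftarrow$ is continuous at $t$ and $Y$ is continuous at $A^\leftarrow(t)$. For such $t$, we have $A_n^{-1}(t)\to A^\leftarrow(t)$ and $Y^{(n)}(A_n^{-1}(t))\to R(t)$.

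Under the cone assumption there are a unit vector $z\in\Gamma$ and $\delta\in(0,1)$ such that, for each $y$, $B(y+rz,3\delta r)\subset G$ for large $r$. By Lemma \ref{lem:hit}, the process started at $y$ reaches $B(y+rz,\delta r)$ with probability at least $c_0$. By \eqref{eq:small}, if $r$ is large, it then stays in $G$ for a unit of time with probability at least $1/2$. Thus $\Pb_y\{\zeta\geq1\}\geq c_0/2$ for all $y$. For $E\in\mathcal F_s$ and $t\geq s$, the Markov property gives
\[
\Pb_x(E\cap\{\zeta-T_1(t)\geq1\})\geq c_0\Pb_x(E)/2.
\]
Letting $t\to\infty$, we get $\Pb_x(E\cap\{\zeta=\infty\})\geq c_0\Pb_x(E)/2$. This extends to all events $E$, and the choice $E=\{\zeta<\infty\}$ shows that $\zeta=\infty$ a.s.

(c) Put $R_n(t):=Z_v^G(\lfloor b_1(v)t\rfloor)/v$. Then $R_n(t)=Y^{(n)}((T_1^{(n)})^\leftarrow(t))$ for $t<T_1^{(n)}(\infty)$. Since $\zeta=\infty$, the variables $(T_1^{(n)})^\leftarrow(t)$ are a.s.\ bounded for large $n$. So $R_n$ inherits compact containment from $Y^{(n)}$. As in (b), $R_n(t)\to R(t)$ for almost all $t$. It remains to prove tightness.

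We first check that $T_1(s)>0$ for all $s>0$, $\Pb_y$-a.s., if $y\in\overline G$. For $y\in G$ this follows from right-continuity. For $y\in\partial G$, let $\tau:=T_1^\leftarrow(0)$. By (P3), up to time $\tau$ the process $Y$ coincides with a copy of $y+X_2$. By \eqref{eq:supp} and right-continuity, it avoids $G$ on $[0,\tau)$. Our assumption forces $\tau=0$.

We apply Aldous's criterion \cite{Ald}. By compact containment and the strong Markov property of $Z_v$ at its visits to $vG$, it suffices to show the following along every subsequence. If $\delta_n\to0$ and the chains start at $v_ny_n$, where $G\ni y_n\to y$, then $\sup_{t\le\delta_n}|R_n(t)-y_n|\to0$ in probability. For each $s>0$, Theorem \ref{thm:stable} and the preceding paragraph give $\Pb\{T_1^{(n)}(s)>\delta_n\}\to1$. On this event the supremum is at most $\sup_{t\le s}|Y^{(n)}(t)-y_n|$. The latter tends to $0$ in probability as $n\to\infty$ and then $s\to0$. Theorem \ref{thm:time} is proved.

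\section{Properties of the limit process}\label{sec:prop}

We first describe the resolvent. Under the conditions of Theorem \ref{thm:main}, equation \eqref{eq:var} follows from \eqref{eq:res} and \eqref{eq:orth} for every $\lambda$ which satisfies \eqref{eq:k}. By the Lax--Milgram theorem, it determines $\mu_1\in V_1$, and then \eqref{eq:res} determines $\mu_2$. So the resolvent is obtained from a coercive Dirichlet problem in $G$ for the operator with symbol $(\lambda+\psi_1)/(\lambda+\psi_2)$.

In the setting of Theorem \ref{thm:stable} with $\alpha_1\geq\alpha_2$, the clock $T_1$ is a function of $Y$. Indeed, $H_1\subset L^2$, so $\mu_1(\partial G)=0$ whenever the initial law has a bounded density. The function $x\mapsto\mu_1^1(\Pb_x)(\partial G)$ is continuous by Lemma \ref{lem:osc}, so it vanishes identically. Hence $T_1(t)=\int_0^t\1_G(Y(s))\dd s$, and $Y$ solves the ordinary martingale problem for $\1_GL_1+\1_{\R^d\setminus G}L_2$.

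For isotropic processes, the Green operator of $R$ is expressed through a third stable process whose index is the difference of the two given ones.

\begin{theorem}\label{thm:green}
Let $\psi_j(\theta)=|\theta|^{\alpha_j}$, where $\alpha_2<\alpha_1$ and $\alpha_2<d$. Let $G$ be bounded and Lipschitz, let $\kappa=0$, and let the initial law $\rho$ have a bounded density. Then the measure $\E\int_0^\zeta\1_{\{R(t)\in\,\cdot\,\}}\dd t$ has density
\[
\mathcal K_G(\mathcal I\rho).
\]
Here $\mathcal I\rho$ is the Riesz potential with Fourier transform $|\theta|^{-\alpha_2}\hat\rho$, and $\mathcal K_G$ is the Green operator of the process with exponent $|\theta|^{\alpha_1-\alpha_2}$ killed upon leaving $G$. In particular, $\E\zeta<\infty$.
\end{theorem}

\begin{proof}
Put $\beta:=\alpha_1-\alpha_2$. The exponents are real, so \eqref{eq:k} and \eqref{eq:var} hold for all $\lambda>0$. For $\lambda\le1$,
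\[
\tfrac12|\theta|^\beta\le\frac{\lambda+|\theta|^{\alpha_1}}{\lambda+|\theta|^{\alpha_2}}\le1+|\theta|^\beta.
\]
By the fractional Poincar\'e inequality on the bounded set $G$, the forms $a$ are uniformly bounded and coercive on $V_1$. For $u\in V_1$, we have $\|\hat u\|_\infty\le C\|u\|_{L^2}$. As $\alpha_2<d$ and $\hat\rho\in L^2\cap L^\infty$, it follows that $\int|\hat\rho\,\hat u|\,|\theta|^{-\alpha_2}\dd\theta\le C\|u\|_{L^2}$.

Hence the measures $\mu_1^\lambda$, $\lambda\le1$, are bounded in $V_1$. As $\lambda\downarrow0$, they increase to the occupation measure $g$ of $R$, so they converge to it weakly in $V_1$. Passing to the limit in \eqref{eq:var}, we obtain
\[
\int|\theta|^\beta\hat g\,\overline{\hat u}\,\dd\theta=\int|\theta|^{-\alpha_2}\hat\rho\,\overline{\hat u}\,\dd\theta,\qquad u\in V_1.
\]
The space $V_1$ is the closure of $C_c^\infty(G)$ in $H^{\beta/2}$, which is the Dirichlet space of the killed process. Thus $g=\mathcal K_G(\mathcal I\rho)$.
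\end{proof}

Next we turn to membranes. Let $N$ be a closed set with empty interior and $G:=\R^d\setminus N$. A scheme is then a random walk which is perturbed on arbitrary sets shrinking to $N$. The unperturbed process $Y=Y(0)+X_1$, with $T_1(t)=t$, is always a solution. Also, $V_1=H_1$, so \eqref{eq:orth} means that $V_2=\{0\}$. Theorem \ref{thm:main} gives the following criterion.

\begin{proposition}\label{prop:membrane}
Assume \eqref{eq:angle}. Every scheme for $G=\R^d\setminus N$ with an initial law of finite energy converges to the unperturbed process if and only if $N$ supports no nonzero element of $H_2$.
\end{proposition}

For nondegenerate stable processes with $\alpha_1>\alpha_2$, we have $H_2=H^{-(\alpha_1-\alpha_2)/2}$. By \cite{HM}, the criterion holds if the Hausdorff dimension of $N$ is less than $d-(\alpha_1-\alpha_2)$, and it fails if the dimension is larger. For a single point on the line, it fails exactly when $\alpha_2<\alpha_1-1$. This is the range in which skew stable processes were found in \cite{IP,DIP1}. For $\alpha_1=2$, it is the range $\alpha_2<1$ of \cite{PP,IPP}.

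Finally, we show that the uniformity in \eqref{eq:angle} is needed. Let $d=1$ and $G=\R\setminus\{0\}$. Let $X_1$ be a standard Brownian motion and $X_2(t)=t$. The left-hand side of \eqref{eq:angle} equals $1+\theta^2/2>0$, but the angle tends to $\pi/2$ as $|\theta|\to\infty$. Here $H_2=H^{-1/2}$ contains no nonzero distribution supported at a point, so (i) holds. For $\gamma\in[0,1]$, let $B=B(0)+X_1+\gamma\ell$ be a skew Brownian motion, where $\ell$ is its symmetric local time at $0$ \cite{HS}. Let $T_1$ be the inverse of $s\mapsto s+\gamma\ell(s)$, and put $Y:=B\circ T_1$. Then $Y=B(0)+X_1\circ T_1+T_2$, and $T_2=\gamma\ell\circ T_1$ grows only when $Y=0$. By It\^o's formula, this is a solution for each $\gamma$, so (ii) fails. Skew Brownian motion thus arises exactly when the angle degenerates to a right angle.

\appendix
\section{Appendix}

\begin{proposition}\label{prop:app}
{\rm(a)} If $u_1\in H_1$ and $u_2\in H_2$ have disjoint supports, then $\langle u_1,u_2\rangle=0$.

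{\rm(b)} If, near each boundary point, $G$ is the strict epigraph of a continuous function, then $C_c^\infty(G)$ is dense in $V_1$.
\end{proposition}

\begin{proof}
The function $|\psi_j|^{1/2}$ is subadditive and grows at most linearly \cite[\S7]{BF}, and $\re\psi_j\geq0$. Hence $|1+\psi_j(\theta+\vartheta)|\le C(1+|\vartheta|)^2|1+\psi_j(\theta)|$, and so
\[
w(\theta+\vartheta)\le C(1+|\vartheta|)^4w(\theta).
\]
By Minkowski's integral inequality, for $\chi\in C_c^\infty(\R^d)$,
\[
\|\chi u\|_{H_1}\le C\|u\|_{H_1}\int(1+|\vartheta|)^2|\hat\chi(\vartheta)|\,\dd\vartheta.
\]
Let $\chi=1$ near $0$. The operators of multiplication by $\chi(\cdot/r)$, $r\geq1$, are uniformly bounded on $H_1$. They converge to the identity on the dense subspace of Schwartz functions, hence on $H_1$. So in both parts we may assume that the element of $H_1$ has compact support. By dominated convergence, translations act continuously on $H_1$, and mollifications of $u\in H_1$ converge to $u$.

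(a) Sufficiently fine mollifications of $u_1$ are test functions whose supports are disjoint from $\supp u_2$. Their pairing with $u_2$ vanishes, and we pass to the limit.

(b) Each point of $\partial G$ has a neighbourhood $O$ and a vector $e$ such that $(\overline G\cap O)+te\subset G$ for all small $t>0$. By a finite smooth partition of unity, we may assume that the support of $u\in V_1$ is a compact subset of $G$ or of one of the sets $\overline G\cap O$. In the second case, $u$ is a limit of its translates by $te$, and these have compact supports in $G$. Mollification completes the proof.
\end{proof}

\end{document}
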